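# When is an additive functional of a random tree asymptotically normal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fill and Kapur found the limit laws of additive functionals of uniform $m$-ary search trees for a short list of tolls, and asked where the interface between normal and non-normal limits lies. We locate it, for these trees and for conditioned Galton–Watson trees. For an arbitrary toll sequence, the functional is asymptotically normal if its variance is $n$ times a slowly varying function. For polynomially bounded tolls, normality conversely forces this form of the variance outside a set of density zero. For monotone tolls of polynomial growth we obtain an explicit necessary and sufficient condition. We also disprove a conjecture of Fill, Janson and Wagner on the shape functional.

## 1. Introduction and results

Let $T_n$ be a random tree of size $n$ in one of two models.

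- **(M)** A uniform $m$-ary search tree, $m\ge2$. The size is the number of keys plus one, and empty subtrees count as nodes.
- **(G)** A Galton–Watson tree conditioned to have $n$ nodes. The offspring variable $\xi$ has mean 1, span 1, variance $\sigma^2>0$, and $\mathbb E\xi^{2+\delta}<\infty$ for some $\delta>0$.

The size $|v|$ of a node is the size of the subtree rooted at it. For a real *toll sequence* $b=(b_k)$ put
$$X_n=\sum_{v\in T_n}b_{|v|},\qquad \mu_n=\mathbb EX_n,\qquad V_n=\operatorname{Var}X_n .$$
In (M), $b_1,\dots,b_{m-1}$ are the initial values of [7]. We exclude the degenerate case $V_n\equiv0$.

### Previous results

Fill and Kapur [6, 7] treated the tolls $n^\alpha$, the logarithmic toll (the shape functional), the space requirement and the number of leaves in (M). In [6, §5] they ask: "Where is the interface between normal and non-normal asymptotics?" They suggest heuristically that slow variation of $xb'(x)$, with some side conditions, should give normality.

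For Galton–Watson trees, three kinds of result are known.

- **Small tolls.** Janson [10], extending Wagner [15], proved a central limit theorem with linear variance. For size-dependent tolls it requires $b_n\to0$ and $\sum|b_n|/n<\infty$, up to an additive constant. See [14] for almost local tolls.
- **Large tolls.** Scaling limits were obtained in [1, 3].
- **Powers and the logarithm.** Fill and Janson [4] treated $n^\alpha$ with $\Re\alpha\ne0$. Fill, Janson and Wagner [5] treated $\Re\alpha=0$ and $\log n$ in (G), and conjectured that their theorems need only $\mathbb E\xi^2<\infty$.

To my knowledge, no general necessary condition for normality was known, nor a general sufficient condition covering superlinear variance.

### New results

**Theorem 1.** Let $b$ be any toll sequence, in model (M) or (G).

1. If $V_n/n$ is slowly varying, then $(X_n-\mu_n)/\sqrt{V_n}\to N(0,1)$, with convergence of all moments.
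2. If $b$ is polynomially bounded and $(X_n-\mu_n)/\sqrt{V_n}\to N(0,1)$, then there is a nondecreasing slowly varying $\ell$ such that $V_n\sim n\ell(n)$ along a set of density one.

In particular, let $b$ be polynomially bounded and let $V_n$ be eventually nondecreasing or regularly varying. Then the central limit theorem holds **if and only if** $V_n/n$ is slowly varying.

**Theorem 2.** Let $b$ be eventually monotone and polynomially bounded. Put
$$\beta_i=|b_{2^{i+1}}-b_{2^i}|,\qquad S(n)=1+\sum_{2^i\le n}\beta_i^2 .$$
In either model the following are equivalent.

- (a) $(X_n-a_n)/c_n\to N(0,1)$ for some constants $a_n,c_n$.
- (b) $(X_n-\mu_n)/\sqrt{V_n}\to N(0,1)$ with all moments.
- (c) $\beta_i^2=o(S(2^i))$.

When they hold, $V_n\asymp nS(n)$.

Condition (c) does not depend on the model. It has the following consequences.

- If $xb'(x)$ is slowly varying, then $\beta_{i+1}/\beta_i\to1$ and (c) holds. This proves the suggestion of Fill and Kapur.
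- The toll $(\log n)^\gamma$, $\gamma>0$, always gives a normal limit. The variance has order $n$, $n\log\log n$ or $n(\log n)^{2\gamma-1}$ according as $\gamma<\frac12$, $\gamma=\frac12$ or $\gamma>\frac12$.
- The interface is not a growth rate. The toll $\exp((\log n)^{0.99})$ gives a normal limit. The increasing toll $\log n+\sum_{j:\,2^{4^j}\le n}2^j\sim\log n$ does not.

The main tool for sufficiency is that the variances control all moments, uniformly in the toll.

**Theorem 3.** There are constants $A$ and $C_p$, depending only on the model and on $p<\infty$, such that for every toll and every $n$,
$$\|X_n-\mu_n\|_p^2\le C_p\,n\max_{k\le n+A}V_k/k .$$

Finally, the conjecture of [5] is false for the shape functional, and Theorem 2 fails if (G) is weakened to finite variance.

**Theorem 4.** Let $\xi$ have mean 1, span 1 and finite variance, and suppose $\limsup_d d^2\,\mathbb P(\xi=d)\log d=\infty$. For $b_k=\log k$, there are no constants $a_n$ for which $(X_n-a_n)/\sqrt{n\log n}$ is tight.

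For example, take $\mathbb P(\xi=d)=j^{-2}d^{-2}$ at $d=2^{j^3}$, $j\ge2$, with the remaining mass on $\{0,1,2\}$.

**Method.** We use a top-down martingale, a device familiar from the analysis of Quicksort [13]. For sufficiency, we show that a variance bound gives the sequence $\mu_n$ bounded mean oscillation, modulo linear functions. For necessity, we derive a functional equation from normality and show that it has only trivial solutions.

## 2. Preliminaries

Throughout, $c,C$ are positive constants, $\operatorname{avg}_I$ is the average over $I$, and $G_I=\operatorname{avg}_IG$. Finitely many sizes $k$ may be impossible in (G); all variances at such $k$ are set to 0.

### 2.1 Splitting probabilities

In (G) put $\Phi(z,y)=z\,\mathbb Ey^\xi$. In (M) let $\tau(z)$ count trees by keys, let $\rho$ be its radius of convergence, and put
$$\Phi(z,y)=\frac{y^m}{m}+\sum_{j=1}^{m-1}\frac{\rho^{j-1}}{\tau(\rho)}z^j,\qquad\sigma^2=m-1 .$$
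This describes a Galton–Watson tree in which a node has $m$ children with probability $1/m$ and is otherwise a leaf of random size. By [7, §3.1], $\Phi(1,1)=1$ and $m(\rho\tau(\rho))^{m-1}=1$, so all trees of a given size are equally likely.

In both models let $T$ be the unconditioned tree and $q_k=\mathbb P(|T|=k)$. Define
$$y(z)=\sum q_kz^k,\quad \pi^{(r)}(z)=\partial_y^r\Phi(z,y(z)),\quad\pi=\pi^{(1)},\quad u=\frac1{1-\pi}.$$
Subscripts denote coefficients. We have $\sum\pi_k=1$ and $\sum\pi^{(2)}_k=\sigma^2$.

The expected number of ordered $r$-tuples of distinct children of the root of $T_k$ with sizes $j_1,\dots,j_r$ is
$$q_{j_1}\cdots q_{j_r}\,\pi^{(r)}_{k-j_1-\dots-j_r}/q_k .\tag{1}$$
Iterating the case $r=1$, the expected number of nodes of size $k$ in $T_n$ is
$$q_ku_{n-k}/q_n .\tag{2}$$

Put $Z=1-z$. There are $\eta\in(0,\frac18]$ and $c_1,\kappa>0$ such that, in a $\Delta$-domain:

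- $y=1-c_1Z^{1/2}+O(Z^{1/2+\eta})$ and $\pi=1-\sigma^2c_1Z^{1/2}+O(Z^{1/2+\eta})$;
- $\pi^{(r)}=O(Z^{1+\eta-r/2})$ for $r\ge3$;
- each of $\pi^{(2)}$, $u-\kappa zy'$ and $u(1-y)$ is a constant plus $O(Z^\eta)$.

For (M) these follow from the Puiseux expansion in [7, §3]. For (G) they follow from [5, §2.5], with $u=zy'/y$ and $\kappa=1$. The transfer theorem [8, Theorem VI.3] gives
$$\begin{gathered}q_k=c_0k^{-3/2}+O(k^{-3/2-\eta}),\qquad \pi_k=\sigma^2q_k+O(k^{-3/2-\eta}),\\ \pi^{(r)}_k=O(k^{r/2-2-\eta})\quad(r\ge2),\\ u_k-\kappa kq_k=O(k^{-1-\eta}),\qquad[z^k]\,u(1-y)=O(k^{-1-\eta}).\end{gathered}\tag{3}$$
Multiplying by $1-z$ shows that each difference in $k$ gains a factor $1/k$ in the bounds for $q_k$, $u_k$ and the last two sequences. By (1), for $j\le k/2$ the expected number of children of size $j$, or of size $k-j$, is $O(j^{-3/2})$.

Let $n_1\ge n_2\ge\dots$ be the sizes of the children of the root of $T_k$. For $\varepsilon>0$, $M\ge0$ and large $k$,
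$$\mathbb P\big(n_1\le(1-\varepsilon)k,\ k-n_1-n_2\ge M\big)\le C_\varepsilon k^{-1/2}\sum_{i\ge M}\pi_i^{(2)} .\tag{4}$$
Indeed, on this event $\sum_{i\ne j}n_in_j\mathbf 1\{k-n_i-n_j\ge M\}\ge c\varepsilon k^2$. By (1), this sum has mean at most $Ck^{3/2}\sum_{i\ge M}\pi^{(2)}_i$.

### 2.2 The martingale

To *open* a node is to reveal the sizes of its children. Given the revealed sizes, the unopened subtrees are independent conditioned trees. Put
$$\Delta_v=b_{|v|}+\sum_{v'\text{ child of }v}\mu_{|v'|}-\mu_{|v|}.$$
Then $X_n-\mu_n=\sum_v\Delta_v$, and the $\Delta_v$ are martingale differences when nodes are opened one at a time. Let $\Delta^{(k)}$ be the value at the root of $T_k$, and let $s_k^2$ be its variance. By (2),
$$q_nV_n=\sum_{k\le n}q_ks_k^2\,u_{n-k}.\tag{5}$$
Define
$$\ell(n)=\kappa\sum_{k\le n}q_ks_k^2 .$$
From (3) and (5), for large $n$,
$$V_n\ge cn\,\ell(n/2),\qquad\sum_{k\le n}q_kV_k\le C\sqrt n\,\ell(n).\tag{6}$$

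**Lemma 5.** If $\ell$ is slowly varying, then $V_n\sim n\ell(n)$ along a set of density one.

*Proof.* The terms $k\le\varepsilon n$ of (5) contribute $(1+O(\varepsilon)+o(1))\,n\ell(\varepsilon n)$ to $V_n$. The contribution of the other terms, averaged over $N\le n\le2N$, is at most $CN(\ell(2N)-\ell(\varepsilon N))=o(N\ell(N))$. Apply Markov's inequality and let $\varepsilon\to0$ slowly. ∎

### 2.3 The variances control the means

For $G:\{1,\dots,n\}\to\mathbb R$ write
$$\mathcal D_p(k)=\sum_{j=1}^{k-1}j^{-3/2}|G(k)-G(k-j)|^p .$$

**Lemma 6.** There are constants $a,C$, depending only on the model, with the following property. For each large $n$ there is a function $G$ that equals $\mu_j-\lambda j-\lambda'$ at the possible sizes $j$, with $\lambda'=0$ in (G), and satisfies, for $k,K\le n$,
$$\sum_{j\le K}G(j)^2\le CK^2\sum_{l\le n+a}\min(l/K,K/l)^{1/2}q_ls_l^2,\tag{7}$$
$$\mathcal D_2(k)\le C\sum_{l=k}^{k+a}s_l^2+C\sqrt k\,\ell(n+a).\tag{8}$$

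For any $G$ of this form, $\Delta^{(k)}$ is $\sum_iG(n_i)$ minus its mean. This is because $k$ determines $\sum n_i$, and in (M) also the root degree.

*Proof.* Let $\mathcal A=\{i\ge0:q_{i+1}>0\}$, and fix $i_0$ with $[i_0,\infty)\subset\mathcal A$. Put $f(i)=\mu_{i+1}-\mu_1$ on $\mathcal A$ and $f(i)=f(i+i_0)-f(i_0)$ off $\mathcal A$. Write $\partial(i,j)=f(i)+f(j)-f(i+j)$. We claim that
$$\Theta_k:=\sum_{j=1}^kj^{-3/2}\partial(j,k-j)^2\le C\sum_{l=k+1}^{k+a}s_l^2 .\tag{9}$$

Fix a possible degree $d\ge2$, and let $i\le j$ lie in $\mathcal A$. The splits $(i+1,j+1,1,\dots,1)$ and $(1,i+j+1,1,\dots,1)$ into $d$ children occur at the same size. Their probabilities are at least $c(i+1)^{-3/2}$ and $c$, and their values of $\Delta$ differ by $\partial(i,j)$. This bounds the terms of (9) with both arguments in $\mathcal A$. For the boundedly many other terms use
$$\partial(i,j)=\partial(i,i_0)+\partial(j,i_0)+\partial(i+i_0,j+i_0)-\partial(i+j,i_0)-\partial(i+j+i_0,i_0).$$
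Each term on the right is zero or of the kind already bounded. This proves (9).

Let $\epsilon_k=\frac1{k+1}\sum_{j=0}^k\partial(j,k-j)$ and $\lambda_k=\frac2{k(k+1)}\sum_{j\le k}f(j)$. Then $f(k)=\lambda_kk-\epsilon_k$ and $\lambda_{k-1}-\lambda_k=2\epsilon_k/(k(k-1))$. Hence
$$F(k):=f(k)-\lambda_nk=-\epsilon_k+2k\sum_{l=k+1}^n\frac{\epsilon_l}{l(l-1)}.$$
With $t_k=k^{-3/2}\Theta_k$ we have $\epsilon_k^2\le k^2t_k$. By Cauchy–Schwarz,
$$F(k)^2\le Ck^2t_k+Ck^{3/2}\sum_{k<l\le n}l^{-1/2}t_l .$$
Summing over $k\le K$ gives (7) for $F$.

In (M) take $G(j)=F(j-1)$. In (G) take $G(j)=F(j-1)+\mu_1-\lambda_n$. In the latter case fix a size $k_0$ at which the root degree is not constant. Then
$$(\mu_1-\lambda_n)^2\le Cs_{k_0}^2+C\max_{j<k_0}F(j)^2\le C\sum_{l\le n+a}l^{-1/2}q_ls_l^2,$$
so (7) persists. Finally, (8) follows from $G(k)-G(k-j)=F(j)-\partial(j,k-1-j)$. ∎

## 3. Moments and sufficiency

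### Proof of Theorem 3

For bounded $n$ there are finitely many trees and the claim is trivial. So let $n$ be large and $p\ge3$ an integer. Scale the toll so that $V_k\le k$ for $k\le n+A$, where $A$ is a large constant. Take $G$ from Lemma 6.

**Step 1: mean oscillation.** For $K\le n$ let $\varpi(k)=(K-k+1)^{-1/2}$. Applying (5) at $n+A$ gives $\ell(n+a)\le C$. Applying it at $K+A$, together with (8), gives
$$\sum_{k\le K}\varpi(k)\mathcal D_2(k)\le CK .\tag{10}$$
Let $I\subset[1,K]$ be an interval. Using (10) at its right endpoint,
$$\sum_{k,k'\in I}|G(k)-G(k')|^2\le C|I|^2K .$$
The John–Nirenberg inequality [11] says that mean oscillation at most $B$ on all subintervals implies $L^p$ oscillation at most $C_pB$. With (7) we obtain, for every $p$,
$$\operatorname{avg}_I|G-G_I|^p\le C_pK^{p/2},\qquad\sum_{k\le K}|G(k)|^p\le C_pK^{1+p/2}.\tag{11}$$
In particular $|G(k)|\le C_\varepsilon k^{1/2+\varepsilon}$.

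**Step 2: from $\mathcal D_2$ to $\mathcal D_p$.** We use a standard Calderón–Zygmund argument. On every interval $Q\subset[1,K]$ we have $(\operatorname{avg}_Q\varpi^{3/2})^{2/3}\le C\min_Q\varpi$.

Bisect $I$ repeatedly, stopping at the first intervals $Q$ with $|G_Q-G_I|>\sqrt K$. Outside these intervals, $|G-G_I|\le\sqrt K$. On each of them $|G_Q-G_I|\le C\sqrt K$, so Hölder's inequality and (11) give
$$\sum_Q\varpi|G-G_I|^p\le CK^{p/2}|Q|\min_Q\varpi\le CK^{p/2-1}\sum_Q\varpi|G-G_I|^2 .$$
Thus $\sum_I\varpi|G-G_I|^p\le CK^{p/2-1}\sum_I\varpi|G-G_I|^2$.

Let $R\le2K$ run over powers of 2, and let $I$ run over the intervals $[iR,(i+2)R)\cap[1,K]$. Since $\varpi(\max(k,k'))\asymp\varpi(k)+\varpi(k')$, we have for all $p\ge2$
$$\sum_{k\le K}\varpi(k)\mathcal D_p(k)\asymp\sum_RR^{-3/2}\sum_I|I|\sum_{k\in I}\varpi(k)|G(k)-G_I|^p .$$
Therefore (10) yields
$$\sum_{k\le K}\varpi(k)\mathcal D_p(k)\le CK^{p/2}.\tag{12}$$

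**Step 3: the increments.** We have $\|\Delta^{(k)}\|_p\le2\|\Gamma_1+\Gamma_2+\Gamma_3\|_p$, where
$$\Gamma_1=|G(n_1)-G(k)|\mathbf 1_{n_1>k/2},\quad\Gamma_2=|G(k)|\mathbf 1_{n_1\le k/2},\quad\Gamma_3=\sum_{n_i\le k/2}|G(n_i)| .$$
By (1) and (4), $\mathbb E\Gamma_1^p\le C\mathcal D_p(k)$ and $\mathbb E\Gamma_2^p\le Ck^{-1/2}|G(k)|^p$. Also, $\mathbb E\Gamma_3^p$ is a bounded sum of terms
$$q_k^{-1}\sum_{j_1,\dots,j_r\le k/2}\pi^{(r)}_{k-\sum j_i}\prod_iq_{j_i}|G(j_i)|^{p_i},\qquad p_i\ge1,\ \sum p_i=p .\tag{13}$$
Each such term is $O(k^{(p-1)/2})$, by the following cases.

- If $r=1$, use $\pi_{k-j}/q_k\le C$ and (11).
- If $r=2$ and $k-j_1-j_2<k/4$, then $j_1,j_2\ge k/4$. Use Hölder's inequality, (11) and $\sum\pi_i^{(2)}<\infty$.
- In the remaining cases, (3) and $|G(j)|\le Cj^{1/2+\varepsilon}$ give the bound $Ck^{(p-1)/2-\eta+p\varepsilon}$.

Combining these bounds with (11) and (12),
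$$\sum_{K/2<k\le K}\varpi(k)\,\mathbb E|\Delta^{(k)}|^p\le CK^{p/2}.$$
For $K=\lfloor n2^{-i}\rfloor$ and $K/2<k\le K$, the quantity (2) is at most $C(n/K)\varpi(k)$. Summing over $i$ gives $\mathbb E\sum_v|\Delta_v|^p\le Cn^{p/2}$.

**Step 4: conclusion.** Let $Q=\sum_vs_{|v|}^2$ be the predictable quadratic variation. At any stage, the conditional mean of its remaining part is the sum of the variances of the unopened subtrees, which is at most $n$. Expanding $Q^r$ in time order and conditioning successively gives $\mathbb EQ^r\le r!\,n^r$. The Burkholder–Rosenthal inequality [9, Theorem 2.12] now gives
$$\mathbb E|X_n-\mu_n|^p\le C_p\Big(\mathbb EQ^{p/2}+\mathbb E\sum_v|\Delta_v|^p\Big)\le Cn^{p/2}.\qquad∎$$

### Proof of Theorem 1(1)

Let $L(n)=V_n/n$. By (6) and the uniform convergence theorem for slowly varying sequences [2], $L\asymp\ell$. Since $\ell$ is nondecreasing, Theorem 3 gives
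$$\|X_k-\mu_k\|_p^2\le C_pkL(n)\qquad(k\le n).\tag{14}$$

Open all nodes of size greater than $\varepsilon n$. By (2), their expected number is $O_\varepsilon(\sqrt n)$. Let $k_i\le\varepsilon n$ be the sizes of the unopened subtrees, so that $\sum k_i=n-O_{\mathbb P}(\sqrt n)$. By (1), those with $k_i\le\varepsilon'n$ have expected total size $O_\varepsilon(\sqrt{\varepsilon'}\,n)$.

Put $W=\sum V_{k_i}$. Slow variation gives $W/V_n\to1$ in probability, and also in mean because $W\le CV_n$. The opened nodes therefore contribute variance $V_n-\mathbb EW=o(V_n)$.

Given the sizes, the rest of $X_n-\mu_n$ is a sum of independent centred variables with total variance $W$. By (14), its Berry–Esseen error is $O(\sqrt\varepsilon)$ with probability tending to 1. Letting $\varepsilon\to0$ proves normality, and (14) gives convergence of moments. ∎

## 4. A rigidity lemma

For functions $g,V$ on $(0,1)$ and $0<y<x/2$, put
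$$h=g(y)+g(x-y)-g(x),\qquad w=V(x)-V(y)-V(x-y),$$
$$\nu_x(dy)=\Big(\frac x{y(x-y)}\Big)^{3/2}dy .$$

**Lemma 7.** Let $V\ge0$ be right-continuous and superadditive. Let $g\in L^2(0,1)$ satisfy $\int_0^Rg^2=o(R^2)$ as $R\to0$. Suppose that $\int(\cosh\theta h-1)\,d\nu_x$ is locally integrable in $x$ for each $\theta$, and that for almost every $x$,
$$\int\big(e^{\theta h-\theta^2w/2}-1-\theta h\big)\,d\nu_x=0\qquad\text{for all }\theta\in\mathbb R.\tag{15}$$
Then $V(x)=c_*x$ for some $c_*\ge0$.

*Proof.* By superadditivity, $V(y)/y\to c_*:=\inf V(x)/x$ as $y\to0$. Subtract $c_*x$, which does not change $w$. Then $V$ is still nondecreasing and $V(y)=o(y)$. Suppose $V\not\equiv0$.

The even part of (15) is
$$\int(\cosh\theta h-1)e^{-\theta^2w/2}\,d\nu_x=\int(1-e^{-\theta^2w/2})\,d\nu_x .\tag{16}$$
We show that $g$ is too regular for the left side to match the right.

**Step 1: $g$ has half a derivative.** The integrand of (15) is at least $-\theta^2w/2$, and also at least $-1-\theta h$. Use the first bound for $y\le r$ and the second for $y>r$. The discriminant of the resulting quadratic in $\theta$ gives
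$$\Big(\int_{y>r}h\,d\nu_x\Big)^2\le2\,\nu_x(y>r)\int_{y\le r}w\,d\nu_x .$$
Let $J\subset(0,1)$ be a compact interval. Since $w\le V(x)-V(x-y)$, we have $\int_Jw\,dx\le Cy$. So the right side has integral $O(1)$ over $J$, uniformly in $r$.

Fix a small $\delta$. Replacing $\nu_x(dy)$ by $y^{-3/2}\mathbf 1_{y<\delta}\,dy$ changes $\int_{y>r}h\,d\nu_x$ by at most $C(\int h^2d\nu_x)^{1/2}$, which lies in $L^2(J)$. Thus $A_rg-\gamma_r$ is bounded in $L^2(J)$ for some constants $\gamma_r$, where
$$A_rg(x)=\int_r^\delta(g(x)-g(x-y))\,y^{-3/2}dy .$$
Testing against a smooth bump function shows that $\gamma_r$ is bounded.

Let $\chi$ be smooth and supported in $J$. The commutator of $A_r$ with $\chi$ has kernel $O(y^{-1/2})$, so $A_r(\chi g)$ is bounded in $L^2(\mathbb R)$. The symbol of $A_r$ has real part $\int_r^\delta(1-\cos ty)y^{-3/2}dy$. As $r\to0$ this increases to at least $c|t|^{1/2}$ for $|t|\ge1$. Hence $\chi g\in H^{1/2}$, and so
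$$\mathcal E(I):=\iint_{I\times I}\frac{(g(x)-g(z))^2}{(x-z)^2}\,dx\,dz<\infty$$
for every interval $I$ with closure in $(0,1)$.

The Lebedev–Milin inequality [12] states that $\log\operatorname{avg}e^{f-\hat f(0)}\le\sum_{k\ge1}k|\hat f(k)|^2$ for real $f$ on the circle. Applied to the even reflection of $g|_I$, it gives
$$\operatorname{avg}_Ie^{\theta(g-g_I)}\le e^{C\theta^2\mathcal E(I)} .\tag{17}$$
Subdividing $J$ into short intervals shows that
$$\int_Je^{|\theta g|}\le C_\varepsilon e^{\varepsilon\theta^2}\quad\text{for every }\varepsilon>0.\tag{18}$$

**Step 2: $g$ near zero.** Integrate (16) over $x\in[4R,8R]$. There $w\le V(8R)$ and $\iint w\,d\nu_x\,dx\le C\sqrt R\,V(8R)$. So the average of $\cosh\theta h$ over $x\in[4R,8R]$, $y\in[R,2R]$ is at most $\exp(C\theta^2V(8R))$.

The average of $h$ over $x$ is $g(y)+o(\sqrt R)$, uniformly in $y$. By Jensen's inequality, uniformly in $\theta$,
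$$\operatorname{avg}_{[R,2R]}\cosh\theta g\le\exp(o(R)\theta^2)\qquad(R\to0).\tag{19}$$

**Step 3: a good point.** Let $\omega=dV$. Choose $c'>0$ such that $\phi(x)=V(x)/x-c'x$ is somewhere positive. The function $\phi$ is upper semicontinuous and $\phi(0+)=0$. The Stieltjes measure of its running maximum is nonzero, is dominated by $\omega(dx)/x$, and is carried by the record points of $\phi$. So the points $x_0$ with
$$V(z)/z\le V(x_0)/x_0-c'(x_0-z)\qquad\text{for all }z\le x_0\tag{20}$$
have positive $\omega$-measure.

Moreover, for $\omega$-almost every $x_0$,
$$\mathcal E(I)=o(\omega(I))\quad\text{as the open interval }I\ni x_0\text{ shrinks.}\tag{21}$$
To see this, work in a compact subinterval. Let $\omega_\delta$ be the $x$-marginal of the integrand of $\mathcal E$ restricted to $|x-z|\le\delta$. Its total mass $\|\omega_\delta\|$ tends to 0, and $\mathcal E(I)\le\omega_\delta(I)$ when $|I|\le\delta$. By the covering lemma for intervals, the union of the $I$ with $\omega_\delta(I)>\varepsilon\omega(I)$ has $\omega$-measure at most $2\|\omega_\delta\|/\varepsilon$.

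Fix $x_0$ satisfying (20) and (21), and let $I_r=(x_0-r,x_0+r)$. By (20), $\omega((z,x_0])\ge c(x_0-z)$. Hence there is a sequence $r\to0$ with $\omega(I_{8r})\le17\,\omega(I_{r/2})$. Along it set
$$\theta^2=1/\omega(I_r),\qquad\text{so that }\theta^2r\le C .$$
We integrate (16) over $x\in I_r$, writing $z=x-y$.

**Step 4: the right side is at least $c\sqrt r$.** Take $x\in(x_0+r/2,x_0+r)$ and $z\in(x_0-r,x_0-r/2)$. Then $w\ge\omega(I_{r/2})-V(2r)\ge c\theta^{-2}$. These pairs have $\nu_x(dy)\,dx$-measure at least $c\sqrt r$.

**Step 5: the left side is $o(\sqrt r)$.** Fix a small $\varepsilon$. Choose $\delta$ so small that the ratios implicit in (19), (21) and $V(y)=o(y)$ are at most $\varepsilon$ at scales up to $8\delta$.

*The range $y>\delta$.* Here (20) gives $w\ge c_\delta-C\omega(I_r)$. By Hölder's inequality and (18), this range contributes $O(r^{3/4})$.

For $2r<y\le\delta$, put $J_z=(z,x_0+r)$. Then $\omega(J_z)\ge cy$ and $w\ge\omega(J_z)-\omega(I_r)-V(y)$, so
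$$\theta^2w\ge\tfrac12\theta^2\omega(J_z)-1 .\tag{22}$$
In particular $e^{-\theta^2w/2}\le Ce^{-c\theta^2y}$ for all $y\le\delta$. By convexity,
$$\cosh\theta h-1\le(\cosh2\theta g(y)-1)+\Psi,\qquad\Psi:=\cosh2\theta(g(x)-g(z))-1 .$$

*The term with $g(y)$, for $y\le\delta$.* Summing (19) over dyadic $R\le\delta$, this contributes at most
$$Cr\sum_RR^{-1/2}\big(e^{4\varepsilon R\theta^2}-1\big)e^{-cR\theta^2}\le C\varepsilon r\theta\le C\varepsilon\sqrt r .$$

*The term $\Psi$, for $y\le2r$.* Consider $R<y\le2R$, with $R=r2^{-i}$. Cover the pairs $(x,z)$ by squares $Q\times Q$, where the intervals $Q\subset I_{8r}$ have length $4R$ and bounded overlap. We have $\theta^2\mathcal E(I_{8r})\to0$, so (17) bounds the contribution by $C\sqrt R\,\theta^2\mathcal E(I_{8r})$. The sum over $i$ is $o(\sqrt r)$.

*The term $\Psi$, for $2r<y\le\delta$.* Fix $R=r2^i$ and $l\ge0$. Consider the $z$ with
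$$R<x_0-z\le2R,\qquad2^l\le\theta^2\omega(J_z)<2^{l+1}.$$
The union of their intervals $J_z$ is an interval $Q\supset I_r$ with $|Q|\le3R$ and $\theta^2\mathcal E(Q)\le\varepsilon2^{l+1}$. By Hölder's inequality, the bound $(\cosh t-1)^4\le\cosh4t-1$, and (17),
$$\iint_{I_r\times Q}\Psi\le Cr^{3/4}R^{5/4}\big(e^{C\varepsilon2^l}-1\big)^{1/4}.$$
By (22), the remaining weight is at most $CR^{-3/2}e^{-2^l/4}$. Summing over $i,l\ge0$ gives $C\varepsilon^{1/4}\sqrt r$.

Since $\varepsilon$ is arbitrary, the left side is $o(\sqrt r)$. This contradicts Step 4. ∎

## 5. Necessity

**Proposition 8.** Let $B_N^2\ge N\ell(N)$, and assume the following.

> (H) Whenever, along a subsequence, $k=k(N)\le N$ tends to infinity and $V_k/B_N^2\to v<\infty$, we have $(X_k-\mu_k)/B_N\to N(0,v)$.

Then $N(\ell(N/2)-\ell(N/4))=o(B_N^2)$.

*Proof.* For each $N$ divide the toll by $B_N$, so that $\ell(N)\le1/N$. We may pass to subsequences freely.

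**Step 1: limits of the means and variances.** The measures $e_N=\kappa N\sum_{k\le N}q_ks_k^2\delta_{k/N}$ have mass at most 1. Let $e_N\to e$ weakly on $[0,1]$. By (3) and (5),
$$V_{\lceil Nx\rceil}\to V(x):=x^{3/2}\int_{[0,x)}(x-y)^{-1/2}e(dy)\quad\text{in }L^1_{\rm loc}(0,1).\tag{23}$$
Here the kernel converges uniformly away from the diagonal, and the part with $x-y<\varepsilon$ has $L^1$ norm $O(\sqrt\varepsilon)$.

Take $G$ from Lemma 6 with $n=N-a$, extended by zero. By (7) and (8), $\sum G(j)^2\le CN$ and $\sum_{k\le n}\mathcal D_2(k)\le C\sqrt N$. So $G(\lceil Nx\rceil)$ is bounded in $L^2$, and lies within $O(\varepsilon^{1/4})$ of its averages on a grid of mesh $\varepsilon$. A subsequence therefore converges in $L^2$ to some $g$. By (7) and dominated convergence,
$$\int_0^Rg^2\le CR^2\int\min(y/R,R/y)^{1/2}e(dy)=o(R^2).$$
For fixed $j$, both $G(j)$ and $V_j$ tend to 0. We shall show that $g$ and $V$ satisfy the hypotheses of Lemma 7.

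**Step 2: a short exploration.** Fix $J=[x_1,x_2]\subset(0,1)$, $0<r<x_1/4$ and $0<t<1$. Constants may depend on $J$, but not on $r$ or $t$ unless indicated.

Let $K_0$ be uniform on $NJ\cap\mathbb Z$. Open the root of $T_{K_0}$, then its largest child, and so on, obtaining sizes $K_0,K_1,\dots$. Call a step *big* if $K_i-K_{i+1}>rN$, and *small* otherwise. Stop after $\lfloor t\sqrt N\rfloor$ steps, or after a big step, or when $K_0-K_i>x_1N/4$, whichever comes first. Let $\mathcal B$ be the event that a big step occurs.

By (1), given $K_0$, a sequence of small steps with losses $j_1,\dots,j_i$ has probability
$$\pi_{j_1}\cdots\pi_{j_i}\,q_{K_i}/q_{K_0}\le C\pi_{j_1}\cdots\pi_{j_i}.\tag{24}$$
Thus the losses are dominated by those of a random walk independent of $K_0$. The size after $i$ small steps takes any given value with probability at most $C/N$, and so does the final size on $\mathcal B^c$. The total loss in small steps has mean at most $Ct\sqrt r\,N$, both for the exploration and for the walk.

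Let $U$ be the sum of $\Delta_v$ over the opened nodes. Let $W$ be the sum of the variances of the unopened subtrees, and put $D=V_{K_0}-W$. Then $\mathbb EW\le\mathbb EV_{K_0}\le C$, and
$$\mathbb EU^2\le Ct\sqrt N\cdot N^{-1}\sum_{k\le N}s_k^2\le Ct .$$
Pass to a joint limit in law of $K_0/N$, $U$, $D$, $\mathbf 1_{\mathcal B}$ and the rescaled loss. Keep the same letters, and write $x$ for the limit of $K_0/N$.

By (1) and (6), the unopened subtrees of size at most $\varepsilon N$ have expected total variance at most $C\sqrt N\sum_{j\le\varepsilon N}q_jV_j\le C\sqrt\varepsilon$. There are at most $1/\varepsilon$ other unopened subtrees. Apply (H) to these, and also to $T_{K_0}$. It follows that, given $x$,
$$U+\sqrt{V(x)-D}\;\zeta\sim N(0,V(x)),$$
where $\zeta$ is an independent standard normal variable. Therefore
$$\mathbb Ee^{\theta U-\theta^2D/2}=1\quad(\theta\in\mathbb R),\qquad\mathbb EU=0,\qquad\mathbb ED=\mathbb EU^2\le Ct .\tag{25}$$
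Averaging over $\pm\theta$ gives $\mathbb Ee^{-\theta^2D/2}\le1$ for all $\theta$, so $D\ge0$.

**Step 3: the big step.** We claim that for bounded continuous $\varphi$,
$$\lim_{t\to0}\frac1t\,\mathbb E[\varphi(U,D);\mathcal B]=\frac{c_0\sigma^2}{|J|}\int_J\int_{y>r}\varphi(h,w)\,d\nu_x\,dx .\tag{26}$$

First consider one step from size $k=\lceil Nx\rceil$. By (4), it is big with probability at most $C_rN^{-1/2}$, and big steps with $k-n_1-n_2\ge M$ are negligible as $M\to\infty$. By (1) and (3), for fixed $i$,
$$\sqrt N\,\mathbb P(n_2/N\in dy,\ k-n_1-n_2=i)\to c_0\pi_i^{(2)}\nu_x(dy),$$
with bounded densities on $y>r$.

Write $\Delta^{(k)}=\sum G(n_i)-H(k)$. A split $(k-a',1,\dots,1)$, with $a'$ fixed, has probability at least $c$. Hence $|H(k)-G(k-a')|\le Cs_k+o(1)$. Since $N^{-1}\sum_{k\le N}s_k^2\to0$, we get $H(\lceil Nx\rceil)\to g$ in $L^2_{\rm loc}$. So on big steps the pair $(\Delta^{(k)},V_k-\sum V_{n_i})$ converges to $(h,w)$, in measure in $(x,y)$.

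Now suppose the first $i\le t\sqrt N$ steps are small. The following quantities tend to 0 in probability, uniformly in $i$, as $N\to\infty$ and then $t\to0$:

- the martingale accumulated so far, whose second moment is $O(t)$;
- the total variance of the side subtrees, whose mean is $O(t)$ by (1) and (6);
- $(K_0-K_i)/N$;
- $V_{K_0}-V_{K_i}$, by (23), the density bound, and approximation of $V$ in $L^1$ by continuous functions.

Given the past, the next step is big with probability at most $C_rN^{-1/2}$, so these quantities remain negligible on $\mathcal B$. Summing over $i$ proves (26).

Since $D\ge0$, (26) gives $w\ge0$ almost everywhere. As $V\ge0$, it has a nondecreasing right-continuous version, which is superadditive everywhere. Thus $0\le D\le V(x_2)$.

On $\mathcal B^c$ we have $D\le V(x)-V(x-\Lambda)$, where $\Lambda$ is the rescaled loss. Since $\int_J(V(x)-V(x-y))\,dx\le Cy$, (24) gives
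$$\mathbb E[D;\mathcal B^c]\le Ct\sqrt r .\tag{27}$$
The same estimate shows that $\int_J\int w\,d\nu_x\,dx<\infty$.

**Step 4: small steps are negligible.** By (25),
$$\mathbb E\big[(\cosh\theta U-1)e^{-\theta^2D/2}\big]=\mathbb E\big[1-e^{-\theta^2D/2}\big].$$
Since $D$ is bounded, $\mathbb E(\cosh\theta U-1)\le C_\theta t$ for every $\theta$. By (26) and monotone convergence, this gives the integrability required in Lemma 7.

Taking $\theta^2=1/\varepsilon$ gives $\mathbb E[U^2;D\le\varepsilon]\le C\,\mathbb E[D\wedge\varepsilon]$. With (26) and (27),
$$\limsup_{t\to0}\frac1t\,\mathbb E[U^2\wedge1;\mathcal B^c]\le\frac{C\sqrt r}\varepsilon+C\int_J\int(w\wedge\varepsilon)\,d\nu_x\,dx .$$
Hence the left side tends to 0 as $r\to0$.

Let $\varphi_\theta=e^{\theta U-\theta^2D/2}-1-\theta U$, which has mean 0. For every $\varepsilon>0$,
$$|\varphi_\theta|\le C_{\varepsilon,\theta}\,(D+U^2\wedge1)+\varepsilon\big(\cosh((|\theta|+1)U)-1\big).$$
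So (26) extends to $\varphi_\theta$, and $t^{-1}\mathbb E[\varphi_\theta;\mathcal B^c]$ vanishes as $t\to0$ and then $r\to0$. Thus the left side of (15) has integral zero over every $J$. By continuity in $\theta$, (15) holds for almost every $x$.

**Step 5: conclusion.** Lemma 7 gives $V(x)=c_*x$. Divide the formula in (23) by $x^{3/2}$ and convolve with $x^{-1/2}$. This gives $e([0,x))=c_*$ for all $x\in(0,1)$. Hence $e_N([\frac14,\frac12])\to0$. ∎

**Corollary 9.** If $b$ is polynomially bounded and (H) holds with $B_N^2=N\ell(8N)$, then $\ell$ is slowly varying.

*Proof.* Proposition 8 gives $\ell(2^j)-\ell(2^{j-1})=o(\ell(2^{j+4}))$. Let $t_j=\ell(2^j)/\ell(2^{j-1})$, and suppose $t_j\ge1+c$ infinitely often.

Fix $M\ge1+c$. For large $j$, the inequality $t_j\ge1+c$ forces $\ell(2^{j+4})\ge M^4\ell(2^j)$. So $t_{j'}\ge M$ for some $j<j'\le j+4$. Iterating gives $\ell(2^j)\ge c_MM^{j/4}$. As $M$ is arbitrary, this contradicts polynomial growth. Thus $t_j\to1$, and the monotone function $\ell$ is slowly varying. ∎

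**Proof of Theorem 1(2).** The central limit theorem implies (H). Apply Corollary 9 and Lemma 5. For the final assertion of Theorem 1, compare $V_n$ with $V_{n'}$ and $V_{n''}$, where $n'\le n\le n''$ lie in the density-one set and $n'\sim n''$. ∎

## 6. Monotone tolls

In this section constants may depend on $b$.

**Lemma 10.** Let $b$ be eventually monotone and put $\epsilon=\eta/4$. For all $k$ and all large $K=2^i$,
$$s_k^2\le C\sqrt k\,\Big(k^{-\epsilon}+\sum_{2^j\le k}(2^j/k)^\epsilon\beta_j^2\Big),\tag{28}$$
$$\beta_i^2\le C\sum_{l\le5K}(l/K)^\eta q_ls_l^2 .\tag{29}$$

*Proof of (28).* First take the toll $\mathbf 1_{k>J}$ with $J\ge0$. Put $J'=J+1$, $\bar q=\sum_{k>J}q_k$ and $G(n)=\mu_n-\kappa\bar qn$. We claim that for large $n$, uniformly in $J$,
$$|G(n+1)-G(n)|\le C(|n-J|+1)^{-1/2}\min(1,J'/n)^\eta .$$

For $n<J$ this is clear, since $\mu_n=\mu_{n+1}=0$. For $J\le n\le3J$, take differences in $q_n\mu_n=\sum_{i<n-J}u_iq_{n-i}$. For $n>3J$, use
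$$q_nG(n)=\bar q\,(u_n-\kappa nq_n)-[z^n]\,u(1-y)-\sum_{k\le J}q_k(u_{n-k}-u_n).$$
By (3), the right side is $O(n^{-1-\eta}+\sqrt J\,n^{-3/2})$, and its difference gains a factor $1/n$. This proves the claim.

Consequently $|G(j)|\le C\sqrt j\min(1,J'/j)^\eta$. Also $|G(k)-G(k-j)|\le C\sqrt j\,(J'/k)^\eta$ for $k>J$ and $j\le k/2$. Insert these bounds in the estimates of $\Gamma_1$, $\Gamma_2$ and (13), with $p=2$. For $k>J$ this gives
$$s_k^2\le C\sqrt k\,\big((J'/k)^{2\eta}+k^{-\eta}\log^2k\big)\le C\sqrt k\,(J'/k)^{2\epsilon},$$
while $s_k=0$ for $k\le J$.

For general $b$, write $b_k=b_1+\sum_{J\ge1}(b_{J+1}-b_J)\mathbf 1_{k>J}$. Since $\Delta^{(k)}$ is linear in the toll, Minkowski's inequality gives
$$s_k\le Ck^{1/4}\Big(k^{-\epsilon}+\sum_{2^j\le k}(2^j/k)^\epsilon\beta_j\Big).$$
Now (28) follows by Cauchy–Schwarz.

*Proof of (29).* Take $G$ from Lemma 6 with $n=4K$. By (1) there is a constant $b_*$ such that, for $K/2\le k\le4K$,
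$$q_k(b_k-b_*)=q_kG(k)-\sum_j\pi_{k-j}q_jG(j).$$
Let $\chi=\chi^+-\chi^-$, where $\chi^+$ and $\chi^-$ are tent functions on $[2K,4K]$ and $[K/2,K]$ with $\sum q_k\chi_k^\pm=1$. Then $|\chi_k|\le C\sqrt K$ and $|\chi_{k+1}-\chi_k|\le C/\sqrt K$. By monotonicity,
$$\beta_i\le\Big|\sum_k\chi_kq_kb_k\Big|=\Big|\sum_{j\le4K}q_jG(j)\psi_j\Big|,\qquad\psi_j=\sum_l\pi_l(\chi_j-\chi_{j+l}).$$

The bounds on $\chi$ give $|\psi_j|\le C$. For $j\le K/4$,
$$\psi_j=-\sum_k\chi_k(\pi_{k-j}-\sigma^2q_k)=O(j/K+K^{-\eta}).$$
So $|\psi_j|\le C(j/K)^\eta$ for all $j$. Split the sum into dyadic blocks and apply Cauchy–Schwarz:
$$\beta_i^2\le C\sum_{R=2^r\le4K}(R/K)^\eta R^{-2}\sum_{j\le R}G(j)^2 .$$
Now (7) gives (29). ∎

**Proof of Theorem 2.** Summing (28) and (29) and using (5), we obtain for large $n$
$$\ell(n)\le CS(n),\qquad V_n\le CnS(n),\qquad S(n)\le C\ell(5n).\tag{30}$$

*(c) ⇒ (b).* Under (c), $S$ is slowly varying, so $\ell\asymp S$. By (28), $s_k^2=o(\sqrt k\,\ell(k))$. Hence $\ell$ is slowly varying, and the terms $k>\varepsilon n$ of (5) contribute $o(n\ell(n))$ to $V_n$. So $V_n\sim n\ell(n)\asymp nS(n)$, and Theorem 1(1) applies.

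*(b) ⇒ (a)* is trivial.

*(a) ⇒ (c).* Let $B_N^2=N\ell(8N)$. By Theorem 3 and (30), the variables $(X_k-\mu_k)/B_N$ with $k\le N$ are bounded in $L^4$. By (a) and convergence of types, each of their limits with $k\to\infty$ is normal or constant. Uniform integrability identifies its mean and variance, so (H) holds.

By Corollary 9, $\ell$ is slowly varying. The right side of (29) is then $o(\ell(K))$, which is $o(S(K))$ by (30). ∎

## 7. Proof of Theorem 4

We now assume only finite variance. Formulas (1) and (2) still hold. With $\Sigma_k=\xi_1+\dots+\xi_k$, Lagrange inversion and the local limit theorem give
$$q_k=\frac{\mathbb P(\Sigma_k=k-1)}k\sim c_0k^{-3/2},\qquad u_k=\mathbb P(\Sigma_k=k)\sim c_0k^{-1/2},$$
where $c_0=(2\pi\sigma^2)^{-1/2}$. Replace the toll by $b_k=\log k-\mathbb E\log|T|$, which only shifts $X_n$. Let $X$ be the functional of the unconditioned tree.

**Two moments.** We have $\sum_{j\le k}q_jb_j=-\sum_{j>k}q_jb_j\sim-2c_0k^{-1/2}\log k$. By (2),
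$$\mathbb E[X;|T|\le n]=\sum_{k\le n}u_{n-k}\sum_{j\le k}q_jb_j\sim-\sigma^{-2}\log n .\tag{31}$$
Let $M_r(z)=\mathbb E[X^rz^{|T|}]$. Decomposing at the root gives
$$M_2=u\cdot\Big(\pi^{(2)}M_1^2+2\sum b_kq_k\mu_kz^k-\sum b_k^2q_kz^k\Big).$$
Let $z\uparrow1$ and put $t=-\log(1-z)$. By (31) and partial summation, $M_1\sim-\sigma^{-2}t$ and $2\sum b_kq_k\mu_kz^k\sim-\sigma^{-2}t^2$. Since $\pi^{(2)}\to\sigma^2$, the bracket is $o(t^2)$. The coefficients of $M_2$ are nonnegative, so
$$\mathbb E[X^2;|T|\le n]=o(\sqrt n\log^2n).\tag{32}$$

**The effect of one large degree.** Let $I=[d^2,2d^2]$ and $p_d=\mathbb P(\xi=d)$. Uniformly for $k\in I$,
$$\mathbb P(|T|=k,\text{ root degree }d)=p_d\,\frac d{k-1}\,\mathbb P(\Sigma_{k-1}=k-1-d)\asymp dp_d\,q_k .\tag{33}$$
As $d\to\infty$, the following limits hold in probability.

1. Given $|T|\in I$, we have $X/(d\log d)\to0$.
2. Given $|T|\in I$ and root degree $d$, we have $X/(d\log d)\to-2\sigma^{-2}$.

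The first follows from (32), since $\mathbb P(|T|\in I)\asymp1/d$. For the second, consider the sum of $d$ independent copies of $X\mathbf 1_{|T|\le2d^2}$. It has mean asymptotic to $-2\sigma^{-2}d\log d$ and variance $o(d^2\log^2d)$. Given root degree $d$, the event $|T|\in I$ has probability at least $c$, by (33).

**Comparison inside $T_n$.** Let $d\to\infty$ with $d^2p_d\log d\to\infty$, and take $n=\lfloor1/p_d\rfloor$. Then $d^2=o(n)$ and $\sqrt{n\log n}=o(d\log d)$. Tightness would therefore imply
$$X_n-a_n=o_{\mathbb P}(d\log d).\tag{34}$$

Let $Y$ count the nodes of $T_n$ with size in $I$, and let $Y'$ count those that also have degree $d$. By (2) and (33), $\mathbb EY\asymp n/d$ and $\mathbb EY'\asymp1$. In a tree of any size $k$, the corresponding means are at most $Ck/d$ and $Ckp_d$. Conditioning in the order in which nodes are opened gives $\mathbb EY^2\le C(\mathbb EY)^2$, and likewise for $Y'$. By Cauchy–Schwarz, (34) also holds under the laws biased by $Y$ and by $Y'$.

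Under each biased law, mark a uniformly chosen counted node. Write $X_n=X_{\rm in}+X_{\rm out}$, where $X_{\rm in}$ is the contribution of its subtree. Given the size of the marked node, $X_{\rm out}$ has the same law in both cases. By (2) and (33), the two laws of this size are within constant factors of each other, and of the laws of $|T|$ in statements 1 and 2.

Under the first biased law, statement 1 and (34) give $X_{\rm out}-a_n=o_{\mathbb P}(d\log d)$. The same therefore holds under the second. But there statement 2 gives $(X_n-a_n)/(d\log d)\to-2\sigma^{-2}$, contradicting (34). ∎

## 8. What remains open

The converse statements assume polynomial growth of the toll. For tolls with irregular variance, the two halves of Theorem 1 differ on a set of sizes of density zero. Theorem 4 does not settle the parts of the conjecture in [5] that concern the tolls $n^\alpha$ with $\Re\alpha\le0$.
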